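# The $R_\infty$-property for residually torsion-free nilpotent groups and their automorphism groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** It is shown that a finitely generated residually torsion-free nilpotent group has the $R_\infty$-property unless it is solvable. This confirms a conjecture of Fel'shtyn and Troitsky for these groups. The conjecture is also proven for all finitely generated subgroups of their automorphism groups, of $\mathrm{Out}(F_n)$ and of mapping class groups, and Golod–Shafarevich groups are shown to have the $R_\infty$-property. These results follow from one theorem on the pro-$p$ completions of an arbitrary finitely generated group without the $R_\infty$-property.

## 1 Introduction and results

An automorphism $\varphi$ of a group $G$ makes $G$ act on itself by $z\cdot x=zx\varphi(z)^{-1}$. The orbits are the twisted conjugacy classes of $\varphi$, and their number $R(\varphi)$ is its *Reidemeister number*. When $\varphi$ is induced on a fundamental group by a homeomorphism, $R(\varphi)$ counts the fixed point classes of Nielsen theory.

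**Definition 1.1.** A group has the *$R_\infty$-property* if none of its automorphisms has finite Reidemeister number.

Fel'shtyn and Troitsky [FT15] proposed the following explanation for the many known examples; see also [SV24].

**Conjecture 1.2.** A finitely generated residually finite group has the $R_\infty$-property or is virtually solvable.

Jabara [Ja08] treated automorphisms of prime order, and Troitsky [Tr25] treated groups of finite upper rank. Most of the other evidence was gathered one family at a time. Geometric arguments cover hyperbolic groups [LL00], mapping class groups [FG10] and many related groups [FIMSW25, SV24, So26]. Nilpotent quotients were used for free groups [DG14], orientable surface groups [DG16], pure braid groups [DGO21] and right-angled Artin groups [DS21, Wi23]. For the last family, Witdouck [Wi23] puts the automorphisms of the graded Lie algebra in a normal form and then constructs an eigenvector with eigenvalue 1.

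The groups in the second list are all residually torsion-free nilpotent. Our first result shows that this is enough, and that nothing has to be known about the automorphisms.

**Theorem 1.3.** *A finitely generated residually torsion-free nilpotent group has the $R_\infty$-property or is solvable. More generally, Conjecture 1.2 holds for every finitely generated group with a finite index subgroup that is residually $p$ for all but finitely many primes $p$.*

Finite generation is needed, as the free group of countably infinite rank shows [DG14]. Also, "solvable" cannot be replaced by "virtually nilpotent", since $\mathbb Z^2\wr\mathbb Z$ is residually torsion-free nilpotent and lacks the $R_\infty$-property [GW06]. The theorem assumes neither linearity nor the existence of free subgroups. For instance, it applies to the non-nilpotent Engel groups obtained from Golod's nil algebras over $\mathbb Q$, all of whose finite quotients are nilpotent.

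The second result concerns groups of automorphisms.

**Theorem 1.4.** *Let $G$ be a finitely generated subgroup of one of the following groups:*

1. *$\mathrm{Aut}(N)$, where $N$ is finitely generated and residually torsion-free nilpotent;*
2. *$\mathrm{Out}(A)$, where $A$ is a right-angled Artin group, for example a free group of finite rank;*
3. *the mapping class group of a closed orientable surface with finitely many punctures.*

*Then $G$ has the $R_\infty$-property or is virtually solvable.*

Note that the automorphisms of $G$ need not extend to the ambient group, or preserve any geometric structure.

The third result requires information at one prime only. Recall that a finitely generated group is *Golod–Shafarevich* if, for some prime $p$, its pro-$p$ completion has a presentation with $d$ generators and $r_i$ relators of Zassenhaus degree $i$ such that
$$1-d\tau+\sum_i r_i\tau^i<0\quad\text{for some }0<\tau<1.$$
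Besides the non-abelian free groups, this class contains infinite torsion groups and groups with property (T); see [Er12].

**Theorem 1.5.** *The following groups have the $R_\infty$-property:*

1. *every finitely generated group with a finite index subgroup that maps onto a Golod–Shafarevich group;*
2. *every finitely presented residually finite group with positive first $\ell^2$-Betti number.*

To state the theorem behind these results, write $\widehat H_p$ for the pro-$p$ completion of a group $H$, and $D_i(H)$ for its Zassenhaus filtration at $p$. Write $\mathrm{GL}^1_m(\mathbb Z_p)=1+pM_m(\mathbb Z_p)$. We say that a sequence of non-negative numbers $a_i$ *grows subexponentially* if $\sum a_it^i$ converges for all $0<t<1$.

**Theorem 1.6.** *Let $G$ be a finitely generated group, let $\varphi\in\mathrm{Aut}(G)$ satisfy $R(\varphi)<\infty$, and let $H\le G$ have finite index.*

1. *The group $\widehat H_p$ is solvable for all $p$ in a set of primes of positive density.*
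2. *There is a number $p_0$, depending only on $R(\varphi)$, with the following property. For each prime $p>p_0$ there is an integer $k$ such that, for all $m$, every homomorphism $H\to\mathrm{GL}_m^1(\mathbb Z_p)$ has solvable image of derived length at most $k$.*
3. *For every prime $p$, the sequence $\dim_{\mathbb F_p}D_i(H)/D_{i+1}(H)$ grows subexponentially.*

The idea is to study the eigenvalue 1 modulo $p$ instead of over $\mathbb C$. Even if $\varphi$ has infinite order, the part of $\varphi$ that is prime to $p$ has finite order on $\widehat H_p$. For large $p$ this part has no non-trivial fixed points, which gives access to Kreknin's theorem. Applying that theorem to Lie rings of $p$-groups is a classical method [Sh93, Kh98]. For small $p$ there can be many fixed points, and in Section 5 we deal with them by degenerating the Lie algebra.

We do not settle Conjecture 1.2 for all residually finite groups. For groups that are residually $p$ for a single prime, our conclusion is only the growth restriction in Theorem 1.6(3).

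## 2 From group to pro-$p$ completion

In this section we extract from $\varphi$ an automorphism of finite order. We write $G^{(k)}$ for the derived series and $\gamma_c(G)$ for the lower central series. An automorphism is *fixed-point-free* if it fixes only the identity.

Let $H$ be finitely generated, let $p$ be a prime, and let $J$ be the augmentation ideal of $\mathbb F_pH$. The Zassenhaus filtration is $D_i=D_i(H)=\{h\in H\mid h-1\in J^i\}$. We use the following facts of Jennings and Lazard [DDMS99, Chapters 11 and 12].

- The $D_i$ are characteristic, $D_2=H^p[H,H]$, and the $H/D_i$ are finite $p$-groups with inverse limit $\widehat H_p$.
- The sum $\mathfrak L=\bigoplus_{i\ge1}D_i/D_{i+1}$ is a restricted Lie algebra over $\mathbb F_p$, generated as such by $\mathfrak L_1=H/D_2$.
- With $a_i=\dim\mathfrak L_i$, one has
$$\sum_{i\ge0}\dim(J^i/J^{i+1})\,t^i=\prod_{i\ge1}\left(\frac{1-t^{pi}}{1-t^i}\right)^{a_i}.\tag{1}$$

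From now on, $G$, $\varphi$ and $H$ are as in Theorem 1.6. The first lemma is due to Jabara [Ja08].

**Lemma 2.1.** *There is an integer $\beta$, depending only on $R(\varphi)$, such that $\varphi$ has at most $\beta$ fixed points on $G/K$ for every characteristic subgroup $K$ of finite index.*

*Proof.* The twisted action of $G/K$ on itself has $r\le R(\varphi)$ orbits. If $s_1,\dots,s_r$ are the orders of the corresponding stabilizers, then $1/s_1+\dots+1/s_r=1$. For each $r$ this equation has finitely many solutions in positive integers, as Landau observed. The stabilizer of the identity is the subgroup of fixed points. ∎

**Lemma 2.2.** *It suffices to prove Theorem 1.6 when $H$ is characteristic in $G$.*

*Proof.* As $G$ is finitely generated, $H$ contains a subgroup $H_0$ that is characteristic and of finite index in $G$. The image of $\widehat{(H_0)}_p$ in $\widehat H_p$ is an open normal subgroup. The quotient is a finite $p$-group, say of derived length $\ell$. Hence (1) passes from $H_0$ to $H$.

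A homomorphism from $H$ to the pro-$p$ group $\mathrm{GL}_m^1(\mathbb Z_p)$ extends continuously to $\widehat H_p$. So (2) passes from $H_0$ to $H$, with $k+\ell$ in place of $k$.

Finally, $D_i(H_0)\le D_i(H)$ gives
$$[H:D_i(H)]\le[H:H_0]\cdot[H_0:D_i(H_0)].$$
The numbers $\log_p[H:D_i(H)]$ are the partial sums of the sequence in (3). A sequence grows subexponentially exactly when its partial sums do, so (3) also passes to $H$. ∎

In the proofs of Theorem 1.6 we therefore assume that $H$ is characteristic. Each $D_i=D_i(H)$ is then characteristic and of finite index in $G$.

**Lemma 2.3.** *Let $p>\beta$ be a prime, and let $n$ be the largest divisor prime to $p$ of the order of $\varphi$ on $H/D_2$. Then $\widehat H_p$ has a continuous automorphism $\sigma$ with $\sigma^n=1$ that induces a fixed-point-free automorphism of every $H/D_i$.*

*Proof.* For $i\ge2$, write the automorphism induced by $\varphi$ on $H/D_i$ as $\sigma_iu_i$. Here both factors are powers of that automorphism, $\sigma_i$ has order prime to $p$, and $u_i$ has $p$-power order. This decomposition is unique, so the $\sigma_i$ are compatible and define an automorphism $\sigma$ of $\widehat H_p$.

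The automorphism $\sigma_i^n$ has order prime to $p$ and acts trivially on the Frattini quotient $H/D_2$ of $H/D_i$. By Burnside's theorem it is trivial. Thus $\sigma^n=1$.

The fixed points of $\varphi$ on $H/D_i$ form a $p$-group. Its order is at most $\beta<p$ by Lemma 2.1, so it is trivial. Now $u_i$ acts on the $p$-group $\mathrm{Fix}(\sigma_i)$, and every element that it fixes there is fixed by $\varphi$. An automorphism of $p$-power order of a non-trivial finite $p$-group has a non-trivial fixed point. Hence $\mathrm{Fix}(\sigma_i)=1$. ∎

We will use Kreknin's theorem in the following form [Kr63], [Kh98, Chapter 7].

**Theorem 2.4 (Kreknin).** *There is a function $k(n)$ such that every $\mathbb Z/n$-graded Lie algebra with trivial zero component is solvable of derived length at most $k(n)$.*

## 3 Solvable pro-$p$ completions

In this section we prove Theorem 1.6(1) and Theorem 1.3. Solvability of the graded Lie ring of a $p$-group does not in itself bound the derived length of the group. We are, however, free to choose $p$. When the eigenvalues lie in $\mathbb F_p$, Kreknin's induction can be carried out inside the group.

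Let $n$ divide $p-1$, and fix a primitive $n$-th root of unity $\zeta\in\mathbb Z_p$. Let $Q$ be a finite $p$-group with an automorphism $\sigma$ such that $\sigma^n=1$.

**Definition 3.1.** An element $x\in Q$ has *weight* $j\in\mathbb Z/n$ if $\sigma(x)=x^{\zeta^j}$.

If $Q$ is abelian, it is the direct product of its weight components, since $n$ is invertible in $\mathbb Z_p$ and $\zeta\in\mathbb Z_p$.

**Lemma 3.2.** *Let $N$ be a $\sigma$-invariant normal subgroup of $Q$. Every coset of weight $j$ in $Q/N$ contains an element of weight $j$. Consequently, $Q$ is generated by elements that have a weight.*

*Proof.* We use induction on $|N|$. If $N\ne1$, then $Z=N\cap Z(Q)$ is non-trivial and invariant. By induction, the given coset contains an element $y$ such that $yZ$ has weight $j$ in $Q/Z$. The group $\langle y,Z\rangle$ is abelian and invariant, and the components of $y$ of weight other than $j$ lie in $Z$. The component of weight $j$ is therefore the required element.

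For the last statement, lift the weight components of $Q/[Q,Q]$. The lifts generate $Q$ because $Q$ is nilpotent. ∎

**Proposition 3.3.** *Let $P$ be a finite $p$-group with a fixed-point-free automorphism $\sigma$ such that $\sigma^n=1$, where $n$ divides $p-1$. Then $P$ has derived length at most $2^{n-1}-1$.*

*Proof.* Only the identity has weight $0$, so we represent weights by the integers $1,\dots,n-1$. For an invariant subgroup $Q\le P$ and $1\le k\le n$, let $Q_{[k]}$ be generated by the elements of $Q$ with a weight in $\{k,\dots,n-1\}$. This is an invariant subgroup. We have $Q_{[n]}=1$, and $Q_{[1]}=Q$ by Lemma 3.2.

*Step 1. For $k<n$, every element $z$ of weight $k$ in $[Q_{[k]},Q_{[k]}]$ lies in $Q_{[k+1]}$.*

Put $S=Q_{[k]}$, $T=Q_{[k+1]}\le S$ and $\gamma_c=\gamma_c(S)$, and let $c\ge2$. By Lemma 3.2, the group $\gamma_c/\gamma_{c+1}$ is generated by the classes of the commutators $[u,x]$ where

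- $u\in\gamma_{c-1}$ has a weight $i$ with $1\le i\le n-1$, and
- $x\in S$ has a weight $j$ with $k\le j\le n-1$.

By bilinearity, such a class has weight $i+j$. Suppose that $i+j\equiv k\pmod n$. Since $k<i+j<2n$, we get $i+j=n+k$. This forces $i>k$ and $j>k$, so $u,x\in T$. The weight $k$ component of $\gamma_c/\gamma_{c+1}$ thus lies in the image of $T\cap\gamma_c$.

The subgroup $T\gamma_{c+1}$ is normal in $T\gamma_c$, and there is a $\sigma$-equivariant isomorphism
$$T\gamma_c/T\gamma_{c+1}\cong\gamma_c/(T\cap\gamma_c)\gamma_{c+1}.$$
By the previous paragraph, this abelian group has no non-trivial element of weight $k$. So $z\in T\gamma_c$ implies $z\in T\gamma_{c+1}$. Since $z\in\gamma_2$ and $S$ is nilpotent, we conclude that $z\in T$.

*Step 2. We have $Q^{(2^{k-1}-1)}\le Q_{[k]}$ for every invariant subgroup $Q$ and $1\le k\le n$.*

This holds for $k=1$. Assume it for some $k<n$, and put $d=2^{k-1}-1$ and $Y=Q^{(d+1)}$. Then $Y\le[Q_{[k]},Q_{[k]}]$, so Step 1 gives $Y_{[k]}\le Q_{[k+1]}$. The induction hypothesis for $Y$ yields
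$$Q^{(2^k-1)}=Y^{(d)}\le Y_{[k]}\le Q_{[k+1]}.$$

The proposition is the case $Q=P$, $k=n$. ∎

*Proof of Theorem 1.6(1).* Let $f$ be the characteristic polynomial of $\varphi$ on the torsion-free part of $H/[H,H]$. By Chebotarev's theorem, the primes that split completely in the splitting field of $f$ have positive density. Discard those that are at most $\beta$, and those that divide the order of the torsion subgroup of $H/[H,H]$.

For each remaining prime $p$, the characteristic polynomial of $\varphi$ on $H/D_2$ is the reduction of $f$, and all its roots lie in $\mathbb F_p^*$. Hence $\varphi^{p-1}$ is unipotent on $H/D_2$, and the integer $n$ of Lemma 2.3 divides $p-1$. By that lemma and Proposition 3.3, every $H/D_i$ has derived length less than $2^{n-1}$. The same then holds for $\widehat H_p$. ∎

*Proof of Theorem 1.3.* Suppose that $G$ has an automorphism with finite Reidemeister number, and that the finite index subgroup $H$ is residually $p$ for all but finitely many $p$. By Theorem 1.6(1), we can choose such a prime with $\widehat H_p$ solvable. Since $H$ embeds in $\widehat H_p$, it is solvable.

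Finitely generated torsion-free nilpotent groups are residually $p$ for every $p$ [Gru57]. So if $G$ is residually torsion-free nilpotent, we can take $H=G$. ∎

## 4 Representations over the $p$-adic integers

For the groups in Theorem 1.4, we will only have a residually $p$ subgroup of finite index that depends on $p$. We then cannot choose $p$ after the eigenvalues, as we did above. In this section we get around this with $p$-adic Lie algebras, where scalars can be extended.

### 4.1 A bound on the derived length

Let $p$ be odd. The maps $\exp$ and $\log$ are inverse bijections between $pM_m(\mathbb Z_p)$ and $\mathrm{GL}^1_m(\mathbb Z_p)$, and the Campbell–Hausdorff series converges on $pM_m(\mathbb Z_p)$. A closed subgroup $A\le\mathrm{GL}^1_m(\mathbb Z_p)$ is a $p$-adic Lie group, with Lie algebra
$$\mathfrak a=\{X\in M_m(\mathbb Q_p)\mid \exp(p^rX)\in A\text{ for all large }r\}.$$
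See [Bo89, II §8 and III §8] for these facts.

**Lemma 4.1.** *If $\mathfrak a^{(k)}=0$, then $A^{(k)}=1$.*

*Proof.* For a Lie subalgebra $\mathfrak b\subseteq M_m(\mathbb Q_p)$, put $U(\mathfrak b)=\exp(\mathfrak b\cap pM_m(\mathbb Z_p))$. The Campbell–Hausdorff formula shows that $U(\mathfrak b)$ is a group, and that $\log$ induces a homomorphism $U(\mathfrak b)\to\mathfrak b/[\mathfrak b,\mathfrak b]$ with kernel $U([\mathfrak b,\mathfrak b])$. Hence $U(\mathfrak a)^{(k)}\le U(\mathfrak a^{(k)})=1$.

For $g\in A$ we have $\exp(p^r\log g)=g^{p^r}\in A$. So $\log g\in\mathfrak a$, and $A\le U(\mathfrak a)$. ∎

*Proof of Theorem 1.6(2).* Put $p_0=\max\{\beta,2\}$, let $p>p_0$, and take $\sigma$ and $n$ from Lemma 2.3. The map $x\mapsto x^{-1}\sigma(x)$ is injective on each finite group $H/D_i$, hence surjective. By compactness it is surjective on $\widehat H_p$.

Extend a given homomorphism $\rho\colon H\to\mathrm{GL}^1_m(\mathbb Z_p)$ continuously to $\widehat H_p$, and define
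$$\theta\colon\widehat H_p\to\mathrm{GL}^1_{mn}(\mathbb Z_p),\qquad \theta(x)=\mathrm{diag}\big(\rho(x),\rho(\sigma x),\dots,\rho(\sigma^{n-1}x)\big).$$
Its image $A$ is closed. As $\sigma^n=1$, there is a block permutation matrix $\Pi$ with $\Pi^n=1$ and $\theta(\sigma x)=\Pi\theta(x)\Pi^{-1}$.

The map $a\mapsto a^{-1}\Pi a\Pi^{-1}$ is therefore surjective on $A$. It is then surjective, and so injective, on the finite image of $A$ modulo each $p^r$. It follows that no non-trivial element of $A$ commutes with $\Pi$.

If $X\in\mathfrak a$ commutes with $\Pi$, then so does $\exp(p^rX)\in A$ for large $r$, and hence $X=0$. The eigenspaces of conjugation by $\Pi$ thus give $\mathfrak a\otimes\overline{\mathbb Q}_p$ a $\mathbb Z/n$-grading with trivial zero component. By Theorem 2.4 and Lemma 4.1, we have $A^{(k(n))}=1$. Projecting to the first block gives $\rho(H)^{(k(n))}=1$, and $n$ does not depend on $\rho$ or $m$. ∎

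**Definition 4.2.** A group is *residually $p$-adic* if its homomorphisms to the groups $\mathrm{GL}^1_m(\mathbb Z_p)$, $m\ge1$, separate its elements.

Theorem 1.6(2) has the following immediate consequence.

**Corollary 4.3.** *Let $G$ be finitely generated, and suppose that for infinitely many primes $p$ it has a residually $p$-adic subgroup of finite index, which may depend on $p$. Then $G$ has the $R_\infty$-property or is virtually solvable.*

### 4.2 Groups of automorphisms

We now check this hypothesis for the groups in Theorem 1.4. The representations come from the filtrations studied by Bass and Lubotzky [BL94]. For outer automorphisms we follow the strategy of Grossman [Gro74], as used in [Pa09, To13].

Let $N$ be a finitely generated group, and let $I$ be the augmentation ideal of $\mathbb ZN$. For $c\ge1$, put
$$E_c(N)=(\mathbb ZN/I^{c+1})\otimes\mathbb Q,\qquad T_c(N)=E_c(N)/[E_c(N),E_c(N)].$$
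Here the brackets denote the linear span of the elements $ab-ba$. Both spaces are finite-dimensional and functorial in $N$.

The holomorph $N\rtimes\mathrm{Aut}(N)$ acts on $E_c(N)$ by $(g,\alpha)x=g\,\alpha(x)$. Inner automorphisms act trivially on $T_c(N)$, so $\mathrm{Out}(N)$ acts on $T_c(N)$. Let $\mathrm{Aut}_p(N)$ be the finite index subgroup of $\mathrm{Aut}(N)$ that acts trivially on $N/N^p[N,N]$, and let $\mathrm{Out}_p(N)$ be its image in $\mathrm{Out}(N)$.

**Lemma 4.4.** *In suitable bases, $N\rtimes\mathrm{Aut}_p(N)$ acts on $E_c(N)$, and $\mathrm{Out}_p(N)$ acts on $T_c(N)$, by integral matrices congruent to the identity modulo $p$.*

*Proof.* Since $I/I^2\cong N/[N,N]$, every $\alpha\in\mathrm{Aut}_p(N)$ satisfies $(\alpha-1)I\subseteq I^2+pI$. Taking products gives $(\alpha-1)I^i\subseteq I^{i+1}+pI^i$ for $i\ge1$. This also holds for $i=0$, where $I^0=\mathbb ZN$. Moreover, $(g-1)I^i\subseteq I^{i+1}$ for $g\in N$.

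Let $M_i$ be the image of $I^i$ in the space under consideration. The $M_i$ are finitely generated abelian groups, $M_0$ spans the space, and $M_{c+1}=0$. Every element $s$ of the acting group satisfies $(s-1)M_i\subseteq M_{i+1}+pM_i$. Therefore
$$\Lambda=\sum_{i=0}^cp^{-i}M_i$$
is a lattice with $(s-1)\Lambda\subseteq p\Lambda$. Choose a basis of $\Lambda$. ∎

**Lemma 4.5.** *Let $A$ be a right-angled Artin group. If $g,h\in A$ have the same image in $T_c(A)$ for every $c$, then they are conjugate.*

*Proof.* Let $\mathcal M$ be the monoid with one generator $X_v$ for each standard generator $v$ of $A$, subject to the same commutation relations as $A$. The substitutions $v\mapsto1+X_v$ and $X_v\mapsto v-1$ identify $R_c=\mathbb ZA/I^{c+1}$ with the quotient of $\mathbb Z\mathcal M$ by the monomials of length greater than $c$.

The subgroup $[R_c,R_c]$ is spanned by the differences $uw-wu$ of monomials of length at most $c$. Hence $R_c/[R_c,R_c]$ is free abelian, and it embeds in $T_c(A)$. It follows that
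$$g-h\in I^{c+1}+[\mathbb ZA,\mathbb ZA]\quad\text{for all }c.$$

Let $Q$ be a finite $2$-group quotient of $A$. The augmentation ideal of $\mathbb F_2Q$ is nilpotent, so the image of $g-h$ lies in $[\mathbb F_2Q,\mathbb F_2Q]$. The quotient of $\mathbb F_2Q$ by this subspace has the conjugacy classes of $Q$ as a basis. Thus $g$ and $h$ are conjugate in $Q$.

By Toinet [To13, Theorem 6.15], two elements of a right-angled Artin group that are conjugate in all its finite $2$-group quotients are conjugate. ∎

**Proposition 4.6.** *Let $p$ be an odd prime and let $N$ be a finitely generated group.*

1. *If $N$ is residually torsion-free nilpotent, then $N\rtimes\mathrm{Aut}_p(N)$ is residually $p$-adic.*
2. *If $N$ is a right-angled Artin group, or the fundamental group of a closed orientable surface of genus at least 2, then $\mathrm{Out}_p(N)$ is residually $p$-adic.*

*Proof.* By Lemma 4.4, it suffices to show that the actions on the $E_c(N)$, respectively on the $T_c(N)$, are jointly faithful.

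(1) By Jennings' theorem [Je55], a residually torsion-free nilpotent group $N$ embeds in $\prod_cE_c(N)$. Suppose that $(g,\alpha)$ acts trivially on every $E_c(N)$. Evaluating at $1$ gives $g=1$. Evaluating at the elements of $N$ then gives $\alpha=\mathrm{Id}$.

(2) Suppose that $\alpha$ acts trivially on every $T_c(N)$, and let $g\in N$. By functoriality and Lemma 4.5, the elements $g$ and $\alpha(g)$ have conjugate images under every homomorphism from $N$ to a right-angled Artin group.

We claim that they are conjugate in $N$. This is clear if $N$ is a right-angled Artin group. For surface groups we use a theorem of Louder and Touikan [LT18]: in a tower over a free group, any two non-conjugate elements have non-conjugate images in some free group. The surface group
$$\langle a_1,b_1,\dots,a_s,b_s\mid[a_1,b_1]\cdots[a_s,b_s]\rangle,\qquad s\ge2,$$
is a tower over $\langle a_1,b_1\rangle$. The required retraction sends $a_2\mapsto b_1$ and $b_2\mapsto a_1$, and kills $a_i,b_i$ for $i>2$. This proves the claim.

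So $\alpha$ preserves every conjugacy class. Such an automorphism is inner, by [Mi12, Proposition 6.9] for right-angled Artin groups and by [Gro74] for surface groups. ∎

*Proof of Theorem 1.4.* A mapping class group as in (3) is finite or embeds in the outer automorphism group of the fundamental group of the surface [FM12, Chapter 8]. That fundamental group is free, or $\mathbb Z^2$, or a closed surface group of genus at least 2.

In all three cases, Proposition 4.6 therefore gives a residually $p$-adic subgroup of finite index in the ambient group, for every odd $p$. Its intersection with $G$ is such a subgroup of $G$, and Corollary 4.3 applies. ∎

**Remark 4.7.** The same argument makes the first part of Theorem 1.3 quantitative. Let $G$ be residually torsion-free nilpotent on $d$ generators, with $R(\varphi)<\infty$. Take $H=G$ and the least prime $p>p_0$. Then $G$ is residually $p$-adic and $n\le|\mathrm{GL}_d(\mathbb F_p)|$. Hence the derived length of $G$ is bounded in terms of $d$ and $R(\varphi)$ alone.

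## 5 Growth at an arbitrary prime

In this section we prove Theorem 1.6(3) and Theorem 1.5. For $p\le\beta$, the graded Lie algebra may have fixed points in infinitely many degrees, so Theorem 2.4 does not apply to it. We will replace it by a solvable Lie algebra with the same dimensions.

### 5.1 Lie algebras with a small zero component

For a positively graded vector space $V$, write $V(t)=\sum_i(\dim V_i)t^i$. We call $V$ *subexponential* if $V(t)<\infty$ for all $0<t<1$. The first lemma is a version of Lichtman's theorem on the growth of solvable Lie algebras [Li84].

**Lemma 5.1.** *A positively graded solvable Lie algebra $M$ that is generated by a subexponential graded subspace $X$ is subexponential.*

*Proof.* We use induction on the derived length, the case $M=0$ being trivial. Let $A$ be the last non-zero term of the derived series. Then $Q=M/A$ is subexponential by induction, and $A$ is a module over the enveloping algebra $U(Q)$.

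Choose a graded linear section $s\colon Q\to M$. Let $Y\subseteq A$ be spanned by the elements
$$x-s(x+A)\quad(x\in X),\qquad[s(q),s(q')]-s([q,q'])\quad(q,q'\in Q).$$
Then $Y(t)\le X(t)+Q(t)^2$. Since $A$ is abelian, $s(Q)+U(Q)Y$ is a subalgebra. It contains $X$, so it equals $M$. The Poincaré–Birkhoff–Witt theorem now gives
$$M(t)\le Q(t)+\big(X(t)+Q(t)^2\big)\prod_{i\ge1}(1-t^i)^{-\dim Q_i}.$$
For $0<t<1$ the product converges, because $Q(t)<\infty$. ∎

**Proposition 5.2.** *Let $L=\bigoplus_{i\ge1}L_i$ be a graded Lie algebra generated by a finite-dimensional $L_1$. Suppose that $L=\bigoplus_{j\in\mathbb Z/n}L^j$ is a second grading, such that each $L^j$ is a graded subspace for the first. If $L^0$ is subexponential, then so is $L$.*

*Proof.* We regard all of $L^0$ as part of the generating set and filter by length. Put
$$F_0=0,\qquad F_1=L_1+L^0,\qquad F_{r+1}=F_r+[F_r,F_1]\quad(r\ge1).$$
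These subspaces are homogeneous for both gradings, and their union is $L$. The Jacobi identity gives $[F_r,F_s]\subseteq F_{r+s}$. Hence
$$M=\bigoplus_{r\ge1}F_r/F_{r-1}$$
is a Lie algebra that inherits both gradings. With respect to the first grading, $M(t)=L(t)$.

The algebra $M$ is generated by the subexponential space $F_1$. Its ideal $\bigoplus_{r\ge2}F_r/F_{r-1}$ has abelian quotient. Because $L^0\subseteq F_1$, the zero component of this ideal in the $\mathbb Z/n$-grading is trivial. By Theorem 2.4, the ideal is solvable, and hence so is $M$. Lemma 5.1 shows that $M$, and therefore $L$, is subexponential. ∎

*Proof of Theorem 1.6(3).* Let $L$ be the ordinary Lie subalgebra of $\mathfrak L$ generated by $\mathfrak L_1$. Since $\mathfrak L_1$ is finite, $\varphi$ induces an automorphism of $L$ of finite order $np^a$, with $p\nmid n$. Write it as $\sigma u$, where the factors commute and $\sigma^n=u^{p^a}=1$.

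We have $L_i\le D_i/D_{i+1}\le G/D_{i+1}$. By Lemma 2.1, the fixed space of $\varphi$ on $L_i$ has dimension at most $\log_p\beta$. Let $C_i$ be the fixed space of $\sigma$ on $L_i$. On $C_i$, the map $u-1$ equals $\varphi-1$ and satisfies $(u-1)^{p^a}=0$. Thus
$$\dim C_i\le p^a\log_p\beta\quad\text{for all }i.$$

The eigenspaces of $\sigma$ give $L\otimes\overline{\mathbb F}_p$ a $\mathbb Z/n$-grading whose zero component has bounded dimension in each degree. By Proposition 5.2, $L$ is subexponential.

By Jacobson's formula, $\mathfrak L$ is spanned by the powers $x^{[p^r]}$, where $r\ge0$ and $x$ runs through a homogeneous basis of $L$. Therefore, for $0<t<1$,
$$\mathfrak L(t)\le\sum_{i\ge1}\dim L_i\sum_{r\ge0}t^{ip^r}\le\frac{L(t)}{1-t}<\infty.\qquad∎$$

### 5.2 Golod–Shafarevich groups

*Proof of Theorem 1.5.* (1) Let $H\le G$ have finite index and map onto a group $Q$ that is Golod–Shafarevich at $p$, with parameter $\tau$. The Golod–Shafarevich inequality implies that, for $Q$, the series on the left of (1) diverges at $t=\tau$ [Er12, Sections 2 and 3].

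The $i$-th factor on the right of (1) is at most $(1-t^i)^{-a_i}$. So the sequence $\dim D_i(Q)/D_{i+1}(Q)$ does not grow subexponentially. Since $D_i(H)/D_{i+1}(H)$ maps onto $D_i(Q)/D_{i+1}(Q)$, the same is true for $H$. By Theorem 1.6(3), no automorphism of $G$ has finite Reidemeister number.

(2) Choose a descending chain of finite index normal subgroups $H_j$ of $G$ with trivial intersection, and put $e_j=[G:H_j]$. The group $G$ is infinite, so $e_j\to\infty$. By Lück's approximation theorem [Lü94], the ratio $b_1(H_j)/e_j$ converges to the first $\ell^2$-Betti number of $G$, which is positive.

By Reidemeister–Schreier rewriting, $H_j$ has a presentation with at most $Ce_j$ relators, for a constant $C$. Fix a prime $p$. A minimal presentation of the pro-$p$ completion of $H_j$ then has $d\ge b_1(H_j)$ generators and $r\le Ce_j$ relators, all of degree at least 2.

For large $j$ we have $d\ge3$ and $r<d^2/4$. Then $1-d\tau+r\tau^2<0$ for $\tau=2/d$. So $H_j$ is Golod–Shafarevich, and part (1) applies. ∎

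Theorem 1.6 gives solvability of $\widehat H_p$ for a set of primes of positive density, and a growth bound for all primes. This leaves the following question. A positive answer would prove Conjecture 1.2 for groups that are virtually residually $p$ for a single prime.

**Question 5.3.** Is a topologically finitely generated pro-$p$ group solvable as soon as it has an automorphism with finitely many twisted conjugacy classes?
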